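\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Wo\'sko's Retraction Problem]{A Solution To Wo\'sko's Problem On Ball-Contractive Retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Wo\'sko constant $W(X)$ of an infinite-dimensional Banach space $X$ is the infimum of all $k$ for which some retraction of the unit ball onto the unit sphere increases the Hausdorff measure of noncompactness by a factor of at most $k$. We settle the question of whether $W(X)$ always equals $1$. It does for every separable space, and the infimum is attained. It does not in general: every nonseparable Hilbert space has an equivalent norm with $W(X)>1$. For Kuratowski's measure of noncompactness there is a separable counterexample. We also lower the universal bound on $W(X)$ from $6$ to $3$.
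\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $X$ be a real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. By a \emph{retraction} we mean a continuous map $R:B_X\to S_X$ whose restriction to $S_X$ is the identity. Brouwer's theorem rules out such maps when $\dim X<\infty$, whereas they always exist when $\dim X=\infty$ \cite{dugundji,klee}. From now on $X$ is infinite-dimensional.

One way to grade a retraction is by its Lipschitz constant; see \cite{mahesh} for recent bounds. Another is by its effect on noncompactness. The \emph{Hausdorff measure of noncompactness} $\chi(A)$ of a bounded set $A\subset X$ is the infimum of all $r>0$ such that finitely many balls of radius $r$, with centres in $X$, cover $A$. A retraction is \emph{$k$-ball-contractive} if $\chi(R(A))\le k\chi(A)$ for every $A\subset B_X$. Wo\'sko \cite{wosko} posed the problem of evaluating
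\[
W(X):=\inf\{k>0:\text{there is a $k$-ball-contractive retraction } B_X\to S_X\},
\]
and asked whether the value $1$ can be attained. Since $R$ fixes the noncompact set $S_X$, we always have $W(X)\ge1$. Earlier results include the following:
\begin{align*}
& W(C[0,1])=1 \qquad \text{(see \cite{wosko})}\\
& W(X)\le 6 \qquad \text{for all $X$, and $W(X)\le4$ for separable or reflexive $X$ (see \cite{vath})}\\
& W(X)=1 \qquad \text{if the norm of $X$ is monotone with respect to a basis (see \cite{aefv})}\\
& W(X)=1 \qquad \text{and is attained, for certain classical function spaces (see \cite{ctt05,colao})}\\
& W(C^m[0,1])=W(C^m_b[0,\infty))=1 \qquad \text{(see \cite{ctt19,ctt21})}
\end{align*}
Each of these equalities relies on the structure of the space in question. To our knowledge it has remained open whether $W(X)=1$ for all $X$, and even for all separable $X$. We answer both questions, and improve the general estimate:
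\begin{align*}
& W(X)=1 \qquad \text{and is attained, for every separable $X$ (Theorem \ref{thm:sep})}\\
& W(X)\ge\tfrac{\sqrt{17}}4>1 \qquad \text{for a renorming of any nonseparable Hilbert space (Theorem \ref{thm:hilbert})}\\
& W(X)\le3 \qquad \text{for all $X$ (Theorem \ref{thm:three})}
\end{align*}
The same problem can be posed for \emph{Kuratowski's measure} $\alpha(A)$, the infimum of all $d>0$ such that finitely many sets of diameter at most $d$ cover $A$. Write $W_\alpha(X)$ for the resulting constant. Here the answer is negative even among separable spaces (Theorem \ref{thm:kur}).

Our lower bounds rest on the idea used by Mahesh \cite[Theorems 2.2 and 2.5]{mahesh} for Lipschitz constants. One restricts a retraction to a finite-dimensional disc whose rim lies on the sphere, projects the values back to the directions of the disc, and obtains a zero from Brouwer's theorem. As the dimension grows, the images of these zeros form a highly noncompact set. We build norms in which the discs themselves form a less noncompact set. For the upper bounds we do the opposite, and arrange that the retraction uses infinitely many new directions only on sets which are already highly noncompact.

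We use the following standard facts for $\mu\in\{\chi,\alpha\}$ (see \cite{adl}). The measure $\mu$ is monotone, $\mu(A+K)\le\mu(A)$ if $K$ is relatively compact, $\mu([0,c]\cdot A)=c\mu(A)$ for $c>0$, and $\chi\le\alpha\le2\chi$.

\section{New Lower Bounds}
\noindent Both of our counterexamples are obtained by cutting shallow, well-separated pieces off the ball of a classical space. We begin with a definition and a lemma which cover the two cases.

\begin{definition}
Let $(Y,\|\cdot\|_0)$ be a Banach space and let $0<\kappa<1$. A \textbf{system of cuts} is a family $(w_i,f_i,P_i)_{i\in I}$, where $w_i\in Y$, $f_i\in Y^*$, and $P_i$ is a norm-one projection onto a nonzero finite-dimensional subspace $E_i$, such that
\[
\|w_i\|_0=\|f_i\|_0=f_i(w_i)=1,\qquad P_iw_i=0,\qquad f_i|_{E_i}=0.
\]
We put
\[
q_i(x):=|f_i(x)|+\kappa\|P_ix\|_0,\qquad U_i:=\{x:q_i(x)>\|x\|_0\},\qquad \|x\|:=\max\Big\{\|x\|_0,\ \sup_{i\in I}q_i(x)\Big\},
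\]
and write $X:=(Y,\|\cdot\|)$. The system is \textbf{separated} if there are constants $0<\theta'<\theta<1$ such that, for every $i$ and every $x\in U_i$,
\[
|f_i(x)|>\theta\|x\|_0\qquad\text{and}\qquad |f_j(x)|\le\theta'\|x\|_0\quad\text{for all } j\ne i.
\]
\end{definition}

\noindent We have $\|x\|_0\le\|x\|\le2\|x\|_0$, and the two norms agree outside $\bigcup_iU_i$. For a separated system the sets $U_i$ are pairwise disjoint, and
\begin{equation}\label{eq:uncut}
\sup_{i\in I}|f_i(x)|\le\theta\|x\|_0\quad\Longrightarrow\quad\|x\|=\|x\|_0.
\end{equation}
The next lemma is the Brouwer argument of \cite{mahesh} with one extra term. That term forces the image of the zero to lie on the uncut part of the sphere.

\begin{lemma}\label{lem:root}
Let $X$ arise from a separated system of cuts, and fix $i\in I$. Let $t,\rho>0$ satisfy $t+\kappa\rho=1$, and suppose that $\|x\|_0<1$ for all $x$ in the disc
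\[
D_i:=\{tw_i+y:\ y\in E_i,\ \|y\|_0\le\rho\}.
\]
Then $D_i\subset B_X$. Moreover, for every retraction $R:B_X\to S_X$ and every $e\in E_i$ with $\|e\|_0=1$, there is $x\in D_i$ such that
\[
\|R(x)\|_0=1\qquad\text{and}\qquad P_iR(x)\in\mathbb{R}e.
\]
\end{lemma}

\begin{proof}
Let $x=tw_i+y$ with $y\in E_i$ and $\|y\|_0=\rho$. Then $q_i(x)=t+\kappa\rho=1>\|x\|_0$, so $x\in U_i$. For $j\ne i$ we therefore have $x\notin U_j$, that is, $q_j(x)\le\|x\|_0<1$. Hence the rim of $D_i$ lies in $S_X\cap U_i$, and $D_i\subset B_X$ by convexity.

For $z\ne0$ put
\[
h(z):=\frac{2}{\theta-\theta'}\max\Big\{0,\ \theta-\frac{|f_i(z)|}{\|z\|_0}\Big\}.
\]
This function is continuous. It vanishes on $U_i$, and it is at least $2$ on $U_j$ for each $j\neq i$. For $y\in E_i$ with $\|y\|_0\le\rho$, define
\[
\Phi(y):=P_iR(tw_i+y)+h\big(R(tw_i+y)\big)\,e\ \in E_i.
\]
If $\|y\|_0=\rho$, then $tw_i+y$ is fixed by $R$ and belongs to $U_i$, so $\Phi(y)=y$. It follows that $\Phi$ has a zero $y_0$: otherwise $\rho\Phi/\|\Phi\|_0$ would retract a finite-dimensional ball onto its boundary.

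Put $x:=tw_i+y_0$ and $z:=R(x)$, so that $P_iz=-h(z)e$. Then $h(z)=\|P_iz\|_0\le\|z\|=1$, so $z\notin U_j$ for $j\neq i$. If $z$ belonged to $U_i$, we would have $h(z)=0$, hence $P_iz=0$ and $q_i(z)=|f_i(z)|\le\|z\|_0$, contrary to the definition of $U_i$. So $z$ lies in none of the sets $U_j$, and $\|z\|_0=\|z\|=1$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $\Gamma$ be uncountable and let $0<\kappa\le\frac14$. There is a norm $\|\cdot\|$ on $l_2(\Gamma)$ with
\[
\|x\|_2\le\|x\|\le\sqrt{1+\kappa^2}\,\|x\|_2
\]
for which $X=(l_2(\Gamma),\|\cdot\|)$ satisfies $W(X)\ge\sqrt{1+\kappa^2}$. In particular, $\kappa=\frac14$ gives $W(X)\ge\frac{\sqrt{17}}4$.
\end{theorem}

\begin{proof}
\emph{Step 1: the norm.} Let $(e_\gamma)_{\gamma\in\Gamma}$ be the standard basis, and let $\mathcal F$ be the family of nonempty finite subsets of $\Gamma$. Split $\Gamma$ into two disjoint sets $\Delta$ and $\Sigma$, each of cardinality $|\Gamma|$. Since $|\mathcal F|=|\Gamma|$, there are pairwise disjoint infinite sets $\Sigma_F\subset\Sigma$ for $F\in\mathcal F$. Choose $u(F)\in\Sigma_F\setminus F$. Thus $u:\mathcal F\to\Sigma$ is injective and $u(F)\notin F$.

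Let $I:=\{(\gamma,F):F\in\mathcal F,\ \gamma\in\Delta\setminus F\}$. For $i=(\gamma,F)\in I$, let $P_i$ be the orthogonal projection onto $l_2(F)$, and put
\[
w_i:=\frac{e_\gamma+e_{u(F)}}{\sqrt2},\qquad f_i:=\langle\,\cdot\,,w_i\rangle.
\]
This is a system of cuts, and we let $\|\cdot\|$ be the associated norm. As $w_i\perp l_2(F)$, the Cauchy--Schwarz inequality gives $q_i(x)\le\sqrt{1+\kappa^2}\|x\|_2$.

To see that the system is separated, let $x\in U_i$ with $\|x\|_2=1$, and put $b:=|f_i(x)|$. Then $b+\kappa\sqrt{1-b^2}>1$. Hence $b<1$ and $\kappa^2(1+b)>1-b$, which gives
\[
b>\frac{1-\kappa^2}{1+\kappa^2}\ge\frac{15}{17}=:\theta.
\]
For $j\ne i$ we have $\langle w_i,w_j\rangle\in\{0,\frac12\}$, so
\[
|f_i(x)|+|f_j(x)|\le\max_{\pm}\|w_i\pm w_j\|_2\le\sqrt3.
\]
Therefore $|f_j(x)|\le\sqrt3-\theta=:\theta'$, and $\theta'<\theta$ because $\sqrt3<\frac{30}{17}$.

\medskip
\emph{Step 2: a separable subspace adapted to the retraction.} Let $R:B_X\to S_X$ be a $k$-ball-contractive retraction. We claim that there is a countably infinite set $\Gamma_0\subset\Gamma$ such that $u(F)\in\Gamma_0$ for every nonempty finite $F\subset\Gamma_0$, and such that $H_0:=l_2(\Gamma_0)$ satisfies
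\begin{equation}\label{eq:dist}
\dist(R(x),H_0)\le k\dist(x,H_0)\qquad\text{for all }x\in B_X.
\end{equation}
Here distances are taken in the norm $\|\cdot\|$.

We use a standard closing-off argument. For $y\in X$ and $r>0$, the set $\{x\in B_X:\|x-y\|\le r\}$ has Hausdorff measure of noncompactness at most $r$. So for each $m\in\mathbb N$ we may cover its image under $R$ by finitely many balls of radius $kr+\frac1m$. Let $\Lambda(y,r)$ be the union of the supports of the centres of all these balls, over all $m$. This is a countable set.

Start with any countably infinite $\Gamma_1\subset\Gamma$. Obtain $\Gamma_{n+1}$ from $\Gamma_n$ by adjoining $u(F)$ for every nonempty finite $F\subset\Gamma_n$, and $\Lambda(y,r)$ for every rational $r>0$ and every finitely supported $y\in l_2(\Gamma_n)$ with rational coordinates. Put $\Gamma_0:=\bigcup_{n\ge1}\Gamma_n$. If $x\in B_X$ and $r>\dist(x,H_0)$ is rational, then $\|x-y\|\le r$ for one of these vectors $y$, and so $\dist(R(x),H_0)\le kr$. This proves the claim.

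\medskip
\emph{Step 3: the zeros.} Since $\Delta$ is uncountable, we can fix $\gamma\in\Delta\setminus\Gamma_0$. Enumerate $\Gamma_0=\{\gamma_1,\gamma_2,\dots\}$ without repetition, and put $F_n:=\{\gamma_1,\dots,\gamma_n\}$. Set
\[
t:=\frac1{1+\kappa^2},\qquad\rho:=\kappa t,\qquad s:=\frac t{\sqrt2},\qquad\sigma:=\sqrt{s^2+\rho^2}.
\]
Then $t+\kappa\rho=1$ and $t^2+\rho^2=\frac{1}{1+\kappa^2}<1$. So Lemma \ref{lem:root} applies with $i=(\gamma,F_n)$ and $e=e_{\gamma_n}$. It yields points
\[
x_n=se_\gamma+y_n\in B_X,\qquad y_n=se_{u(F_n)}+y_n',\qquad y_n'\in l_2(F_n),\quad\|y'_n\|_2\le\rho,
\]
such that $z_n:=R(x_n)$ satisfies $\|z_n\|_2=1$ and vanishes at $\gamma_1,\dots,\gamma_{n-1}$. Note that $y_n\in H_0$ and $s\le\|y_n\|_2\le\sigma$.

Next we check that the cuts do not affect the norms of $e_\gamma$ and $y_n$. Let $j=(\gamma',F')\in I$. Clearly $|f_j(e_\gamma)|\le1/\sqrt2<\theta$. If $F'=F_n$, then $w_j\perp y_n'$, so $f_j(y_n)=s/\sqrt2$. If $F'\ne F_n$, then $w_j\perp e_{u(F_n)}$, so $|f_j(y_n)|\le\rho=\sqrt2\kappa s\le s/\sqrt2$. In both cases $|f_j(y_n)|\le\theta\|y_n\|_2$. By \eqref{eq:uncut},
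\begin{equation}\label{eq:pieces}
\|e_\gamma\|=1\qquad\text{and}\qquad\|y_n\|\le\sigma.
\end{equation}

\medskip
\emph{Step 4: the estimate.} Let $P$ be the orthogonal projection onto $H_0$. By \eqref{eq:dist} and \eqref{eq:pieces},
\[
\|z_n-Pz_n\|_2\le\dist(z_n,H_0)\le k\dist(x_n,H_0)\le ks.
\]
Again by \eqref{eq:pieces}, every $x_n$ lies within distance $\sigma$ of the single point $se_\gamma$. Hence $\chi(\{z_n:n\in\mathbb N\})\le k\sigma$. Given $r>k\sigma$, there is thus $a\in X$ with $\|z_n-a\|_2\le\|z_n-a\|\le r$ for infinitely many $n$. The sequence $(Pz_n)$ is weakly null, so along those $n$ we have
\[
\|Pz_n\|_2^2\le\|Pz_n-Pa\|_2^2+2\langle Pz_n,Pa\rangle\le r^2+o(1).
\]
Since $\|z_n\|_2=1$, it follows that $1\le k^2s^2+r^2$. Letting $r$ decrease to $k\sigma$, we obtain
\[
1\le k^2(2s^2+\rho^2)=k^2(t^2+\rho^2)=\frac{k^2}{1+\kappa^2}.
\]
Hence $k\ge\sqrt{1+\kappa^2}$.
\end{proof}

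\noindent Uncountability was needed to place the centre $se_\gamma$ outside $H_0$. Kuratowski's measure involves no centres, and for it a separable space suffices.

\begin{theorem}\label{thm:kur}
Let $p=\frac43$, and let $X$ be $l_p$ with the equivalent norm
\[
\|x\|:=\max\Big\{\|x\|_p,\ \sup_{n\ge1}\Big(|x_{n+1}|+\tfrac23\|P_nx\|_p\Big)\Big\},
\]
where $P_n$ keeps the first $n$ coordinates. Then $W_\alpha(X)>1$.
\end{theorem}

\begin{proof}
This norm comes from the system of cuts with $\kappa=\frac23$, $w_n=e_{n+1}$, $f_n(x)=x_{n+1}$ and the projections $P_n$. We first show that the system is separated. If $\|x\|_p=1$, then $q_n(x)\le g(|x_{n+1}|)$, where
\[
g(b):=b+\kappa(1-b^p)^{1/p}.
\]
Let $b_0:=2^{-1/p}$. On $[0,b_0]$ we have
\[
g'(b)=1-\kappa\Big(\frac{b^p}{1-b^p}\Big)^{1-1/p}\ge1-\kappa>0.
\]
Also $g(b_0)=\frac53\cdot2^{-3/4}<1$, because $(\frac53)^4=\frac{625}{81}<8$. So there is $\theta\in(b_0,1)$ with $g<1$ on $[0,\theta]$. If $x\in U_n$ and $\|x\|_p=1$, then $|x_{n+1}|>\theta$, and all other coordinates of $x$ have modulus at most $\theta':=(1-\theta^p)^{1/p}<b_0<\theta$. This is the required separation.

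Let $\rho>0$ be small and put $t:=1-\kappa\rho$. The error terms below refer to $\rho\to0$ and do not depend on $n$ or $m$. Every point of the disc $D_n$ of Lemma \ref{lem:root} has $l_p$-norm at most
\[
\nu:=(t^p+\rho^p)^{1/p}=1-\kappa\rho+o(\rho)<1.
\]
So the lemma applies, and $A:=\bigcup_nD_n\subset B_X$.

We estimate the diameter of $A$. Two points of the same disc are at distance at most $4\rho$ in $X$. Now let $x\in D_n$ and $x'=te_{m+1}+y'\in D_m$, with $n<m$. The vector $x-y'$ is supported on the first $m$ coordinates, so
\[
\|x-x'\|_p^p=t^p+\|x-y'\|_p^p\le t^p+(\nu+\rho)^p=2-p(2\kappa-1)\rho+o(\rho).
\]
Moreover, $x-x'$ is within $4\rho$ of $e_{n+1}-e_{m+1}$ in $l_p$. Its coordinates therefore have modulus at most $1+4\rho$, while $\|x-x'\|_p\ge2^{1/p}-4\rho$. As $\theta>2^{-1/p}$, \eqref{eq:uncut} gives $\|x-x'\|=\|x-x'\|_p$ once $\rho$ is small. Since $2\kappa>1$, we can fix $\rho$ so that
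\[
d:=\diam A<2^{1/p}.
\]

Let $R$ be any retraction. Lemma \ref{lem:root} with $e=e_n$ gives $z_n\in R(D_n)$ such that $\|z_n\|_p=1$ and $P_nz_n\in\mathbb Re_n$. The first $n-1$ coordinates of $z_n$ vanish, so $\|z_n-z_m\|_p\to2^{1/p}$ as $m\to\infty$, for each fixed $n$. Any finite cover of $R(A)$ has a member containing $z_n$ for infinitely many $n$, and that member has diameter at least $2^{1/p}$ in $X$. Thus $\alpha(R(A))\ge2^{1/p}$, whereas $\alpha(A)\le d$. We conclude that $W_\alpha(X)\ge2^{1/p}/d>1$.
\end{proof}

\section{New Upper Bounds}
\noindent This section contains two constructions, one for separable spaces and one for arbitrary spaces. Both use the fact that $\chi(R(A))\le1$ and $\alpha(R(A))\le2$ for every $A\subset B_X$, so that only sets of small measure of noncompactness need attention.

The first construction is made of classical ingredients: a partition of unity in the manner of Dugundji \cite{dugundji}, and the usual passage from a fixed-point-free map to a retraction along rays. The new point is to use balls of radius exactly $1$, with a partition of unity which is finite on every ball of smaller radius.

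\begin{theorem}\label{thm:sep}
Let $X$ be separable. There is a retraction $R:B_X\to S_X$ such that $\{R(x)-x:x\in A\}$ lies in a finite-dimensional subspace whenever $A\subset B_X$ and $\chi(A)<1$. This retraction is $1$-ball-contractive. In particular, $W(X)=1$ and the infimum is attained. Also $W_\alpha(X)\le2$.
\end{theorem}

\begin{proof}
Finite-dimensional subspaces of $X$ have empty interior, so we may choose inductively a dense sequence $(a_n)$ in $X$ which is linearly independent. Write $r^+:=\max\{r,0\}$, and define continuous functions on $X$ by
\[
\varphi_n(x):=\big(1-\|x-a_n\|\big)^+\prod_{j<n}\Big(\|x-a_j\|-1+\frac1n\Big)^+ .
\]
They have the following three properties.
\begin{enumerate}
\item If $\varphi_n(x)>0$, then $\|x-a_n\|<1$.
\item For every $x$, some $\varphi_n(x)$ is positive. Indeed, take the least $n$ with $\|x-a_n\|<1$.
\item If $A\subset X$ is bounded and $\chi(A)<1$, then all but finitely many $\varphi_n$ vanish identically on $A$. Indeed, by density there are $J\in\mathbb N$ and $\delta>0$ such that each $x\in A$ satisfies $\|x-a_j\|\le1-\delta$ for some $j\le J$. Then $\varphi_n=0$ on $A$ for all $n>\max\{J,1/\delta\}$.
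\end{enumerate}
Applying (3) to balls of radius $\frac12$ shows that the family $(\varphi_n)$ is locally finite. By (2), the map
\[
v(x):=\frac{\sum_n\varphi_n(x)a_n}{\sum_n\varphi_n(x)}
\]
is therefore well defined and continuous. Linear independence gives $v(x)\ne0$, and (1) gives $\|x-v(x)\|<1$.

Fix $x\in B_X$. The function $\lambda\mapsto\|x+\lambda v(x)\|$ is convex, is less than $1$ at $\lambda=-1$, and tends to infinity as $\lambda\to\infty$. So it takes the value $1$ at exactly one point $\lambda(x)\in(-1,\infty)$. It is less than $1$ on $[-1,\lambda(x))$ and greater than $1$ on $(\lambda(x),\infty)$. Consequently, for each $c>-1$, the sets
\[
\{x:\lambda(x)>c\}=\{x:\|x+cv(x)\|<1\},\qquad\{x:\lambda(x)<c\}=\{x:\|x+cv(x)\|>1\}
\]
are open in $B_X$, and so $\lambda$ is continuous. If $x\in S_X$, uniqueness gives $\lambda(x)=0$. Hence
\[
R(x):=x+\lambda(x)v(x)
\]
is a retraction of $B_X$ onto $S_X$.

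Let $A\subset B_X$. If $\chi(A)<1$, then by (3) the vectors $R(x)-x$, for $x\in A$, lie in the span of finitely many $a_n$. They have norm at most $2$, so they form a relatively compact set. Thus $\chi(R(A))\le\chi(A)$ and $\alpha(R(A))\le\alpha(A)$. If instead $\chi(A)=1$, then $\chi(R(A))\le1=\chi(A)$ and $\alpha(R(A))\le2\le2\alpha(A)$.
\end{proof}

\begin{remark}
The space of Theorem \ref{thm:kur} is separable, so it satisfies $W(X)=1<W_\alpha(X)$. The optimal constant therefore depends on which measure of noncompactness is used.
\end{remark}

\noindent For general $X$ we push points towards a curve which escapes to infinity, a device that goes back to Klee \cite{klee}. We obtain the curve from the Josefson--Nissenzweig theorem \cite{josefson,nissenzweig}: the dual of every infinite-dimensional Banach space contains a weak$^*$ null sequence of unit vectors.

\begin{lemma}\label{lem:curve}
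Let $0<\epsilon<1$. There are norm-continuous maps $t\mapsto g_t\in S_{X^*}$ and $t\mapsto c(t)\in B_X$ on $[1,\infty)$ such that $g_t(c(t))\ge1-\epsilon$ for all $t$, and $g_t(x)\to0$ as $t\to\infty$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $(f_n)\subset S_{X^*}$ be weak$^*$ null, and pick $x_n\in B_X$ with $f_n(x_n)>\frac34$. After passing to a subsequence we may assume that $|f_{n+1}(x_n)|<\frac1{10}$ for all $n$. For $t=n+s$ with $0\le s\le1$, put $h_t:=(1-s)f_n+sf_{n+1}$. If $s\le\frac23$, then $\|h_t\|\ge h_t(x_n)\ge\frac14-\frac1{10}$. If $s\ge\frac23$, then $\|h_t\|\ge2s-1\ge\frac13$. So $g_t:=h_t/\|h_t\|$ is continuous in $t$ and tends to $0$ weak$^*$.

The open sets $V_y:=\{t:g_t(y)>1-\epsilon\}$, for $y\in B_X$, cover $[1,\infty)$. Take a locally finite partition of unity $(\psi_y)$ subordinate to this cover, and let $c(t):=\sum_y\psi_y(t)y$.
\end{proof}

\begin{theorem}\label{thm:three}
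Every infinite-dimensional Banach space $X$ satisfies $W(X)\le3$ and $W_\alpha(X)\le4$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1)$, and let $\epsilon>0$ be small enough that
\[
m:=\frac{(1-\epsilon)-(1+\epsilon)\eta}2>0.
\]
Take $g_t$ and $c(t)$ from Lemma \ref{lem:curve}, and put $p_t(x):=\sup_{s\ge t}|g_s(x)|$. Each $p_t$ is a seminorm dominated by $\|\cdot\|$. For fixed $x$, the function $t\mapsto p_t(x)+\frac1t$ is continuous and strictly decreasing, is at least $1$ at $t=1$, and tends to $0$. So there is a unique $\tau(x)>1$ with
\[
p_{\tau(x)}(x)+\frac1{\tau(x)}=\eta.
\]
For each $t\ge1$ the sets $\{\tau<t\}=\{p_t+\frac1t<\eta\}$ and $\{\tau>t\}=\{p_t+\frac1t>\eta\}$ are open, so $\tau$ is continuous.

For $x\in B_X$ define
\[
\lambda(x):=\frac{1-\|x\|}\epsilon,\qquad F(x):=x+\lambda(x)\,c(\tau(x)).
\]
The triangle inequality and the functional $g_{\tau(x)}$ give, respectively,
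\[
\|F(x)\|\ge1-(1+\epsilon)\lambda(x)\qquad\text{and}\qquad\|F(x)\|\ge(1-\epsilon)\lambda(x)-\eta.
\]
Averaging these with weights $\frac{1-\epsilon}2$ and $\frac{1+\epsilon}2$ yields $\|F(x)\|\ge m$. Since $F$ fixes $S_X$, the map $R(x):=F(x)/\|F(x)\|$ is a retraction.

Let $A\subset B_X$, and suppose first that $\chi(A)<\eta$. Cover $A$ by finitely many balls of some radius $r<\eta$, with centres $b_1,\dots,b_N$. For $x\in A$ we have
\[
p_t(x)+\frac1t\le r+\max_jp_t(b_j)+\frac1t,
\]
and the right-hand side is less than $\eta$ for some $t=T$. So $\tau\le T$ on $A$. Hence $F(A)\subset A+K$, where $K:=[0,\frac1\epsilon]\cdot c([1,T])$ is compact, and $R(A)\subset[0,\frac1m]\cdot(A+K)$. This gives $\mu(R(A))\le\mu(A)/m$ for both $\mu=\chi$ and $\mu=\alpha$.

If instead $\chi(A)\ge\eta$, then $\chi(R(A))\le1\le\chi(A)/\eta$ and $\alpha(R(A))\le2\le2\alpha(A)/\eta$. Letting $\epsilon\to0$, we obtain
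\[
W(X)\le\max\Big\{\frac2{1-\eta},\frac1\eta\Big\},\qquad W_\alpha(X)\le\max\Big\{\frac2{1-\eta},\frac2\eta\Big\}.
\]
Take $\eta=\frac13$ in the first bound and $\eta=\frac12$ in the second.
\end{proof}

\begin{remark}
Theorems \ref{thm:hilbert} and \ref{thm:three} place $\sup_XW(X)$ in the interval $[\frac{\sqrt{17}}4,3]$. We do not know its exact value. Also, the retractions built for particular spaces in \cite{ctt05,ctt19,ctt21} are proper maps, and we make no such claim for ours.
\end{remark}

\section{Disclosure of AI usage}
\noindent The results, proofs and text of this paper were produced by an AI model, Anthropic's Claude. They have not been checked by a human referee.

\begin{thebibliography}{99}

\bibitem{aefv} J. Appell, N. A. Erzakova, S. Falcon Santana and M. V\"ath, On some Banach space constants arising in nonlinear fixed point and eigenvalue theory, \emph{Fixed Point Theory Appl.} 2004, no. 4, 317--336.

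\bibitem{adl} J. M. Ayerbe Toledano, T. Dom\'inguez Benavides and G. L\'opez Acedo, \emph{Measures of Noncompactness in Metric Fixed Point Theory}, Birkh\"auser, 1997.

\bibitem{ctt05} D. Caponetti, A. Trombetta and G. Trombetta, Proper $1$-ball contractive retractions in Banach spaces of measurable functions, \emph{Bull. Austral. Math. Soc.} 72 (2005), 299--315.

\bibitem{ctt19} D. Caponetti, A. Trombetta and G. Trombetta, Optimal retraction problem for proper $k$-ball-contractive mappings in $C^m[0,1]$, \emph{Topol. Methods Nonlinear Anal.} 53 (2019), 111--125.

\bibitem{ctt21} D. Caponetti, A. Trombetta and G. Trombetta, Proper $k$-ball-contractive mappings in $C_b^m[0,+\infty)$, \emph{Topol. Methods Nonlinear Anal.} 58 (2021), 609--639.

\bibitem{colao} V. Colao, A. Trombetta and G. Trombetta, Hausdorff norms of retractions in Banach spaces of continuous functions, \emph{Taiwanese J. Math.} 13 (2009), 1139--1158.

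\bibitem{dugundji} J. Dugundji, An extension of Tietze's theorem, \emph{Pacific J. Math.} 1 (1951), 353--367.

\bibitem{josefson} B. Josefson, Weak sequential convergence in the dual of a Banach space does not imply norm convergence, \emph{Ark. Mat.} 13 (1975), 79--89.

\bibitem{klee} V. Klee, Some topological properties of convex sets, \emph{Trans. Amer. Math. Soc.} 78 (1955), 30--45.

\bibitem{mahesh} S. Mahesh, Improved bounds for the Lipschitz retraction constant in classical Banach spaces, arXiv:2609.13342 (2026).

\bibitem{nissenzweig} A. Nissenzweig, $w^*$ sequential convergence, \emph{Israel J. Math.} 22 (1975), 266--272.

\bibitem{vath} M. V\"ath, On the minimal displacement problem of $\gamma$-Lipschitz maps and $\gamma$-Lipschitz retractions onto the sphere, \emph{Z. Anal. Anwend.} 21 (2002), 901--914.

\bibitem{wosko} J. Wo\'sko, An example related to the retraction problem, \emph{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A} 45 (1991), 127--130.

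\end{thebibliography}

\end{document}
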